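\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\e{\varepsilon}
\def\oo{\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[A short proof of Pruss's theorem]{A short proof of Pruss's general
Hsu-Robbins-Erd\H os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the partial sums $S_n$ of independent identically distributed random
variables, Pruss found conditions that are necessary and sufficient for
$\sum_n\tau_nP(|S_n|\ge\e a_n)$ to be finite for every $\e>0$, subject to
certain assumptions on the weights $\tau_n$ and the norming constants $a_n$.
We give a short, self-contained proof of his theorem, which also removes one of
his two growth assumptions and weakens the other. Both directions come from one
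Taylor estimate for a moment generating function, together with the Markov and
Cauchy-Schwarz inequalities. No normal approximation, symmetrization, maximal
inequality or comparison inequality is used.
\end{abstract}

\maketitle

\section{Introduction and main result}
Let $X_1,X_2,\dotsc$ be independent identically distributed random variables,
with partial sums $S_n=X_1+\dots+X_n$. By the theorem of Hsu and
Robbins~\cite{HR} and its converse due to Erd\H os~\cite{Erdos}, the series
$\sum_nP(|S_n|\ge\e n)$ converges for every $\e>0$ exactly when $E[X_1]=0$ and
$E[X_1^2]<\oo$. Baum and Katz~\cite{BK} allowed power weights and power
normings, and Klesov~\cite{Klesov} allowed a broad class of weights.
Pruss~\cite{Pruss} then treated the statement
\begin{equation}\label{eq:conv}
  \sum_{n=1}^\oo\tau_nP(|S_n|\ge\e a_n)<\oo\quad\text{for every }\e>0
\end{equation}
in a generality that includes normings close to $n^{1/2}$. Our aim is to give
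an elementary proof of his result.

In all that follows, $\tau_n\ge0$, $0<a_1\le a_2\le\dotsb$ and $a_n\to\oo$. We
write $T_{\e,n}=E[X_1^2\,1_{\{|X_1|<\e a_n\}}]$, and read $e^{-t/0}$ as $0$ when
$t>0$. As in \cite{Pruss}, {\em Condition~A} on $\{\tau_n\}$ means that
\[
  \sum_{n=1}^\oo\tau_n\min(1,nc_n)<\oo
  \quad\Longrightarrow\quad\sum_{n=1}^\oo n\tau_nc_n<\oo
\]
for every non-increasing sequence of numbers $c_n\ge0$.

\begin{thm}[{Pruss \cite[Theorem~1]{Pruss}}]\label{th:pruss}
Let $\theta\ge1$, $C>0$ and $N\ge2$ be constants for which
\begin{equation}\label{eq:old1}
  \frac{a_n^{3\theta}}{n^{\theta-1}}\sum_{k=n}^\oo
  \frac{k^\theta\tau_k}{a_k^{3\theta}}\le C\sum_{k=1}^{n-1}k\tau_k,
  \qquad n\ge N,
\end{equation}
and, in case $\theta>1$,
\begin{equation}\label{eq:old2}
  \liminf_{n\to\oo}\,\inf_{k\ge n}\frac{a_k^3}{ka_n^3}
  \sum_{j=1}^{n-1}j\tau_j>0.
\end{equation}
Then the following conditions together imply \eqref{eq:conv}:
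\begin{enumerate}
\item[\textup{(i)}] medians $\mu_n$ of $S_n$ can be chosen so that
$\sum_n\tau_n1_{\{|\mu_n|>\e a_n\}}<\oo$ for every $\e>0$;
\item[\textup{(ii)}] $\sum_nn\tau_nP(|X_1|\ge\e a_n)<\oo$ for every $\e>0$;
\item[\textup{(iii)}] $\sum_n\tau_ne^{-\e^2a_n^2/(nT_{\e,n})}<\oo$ for every
$\e>0$.
\end{enumerate}
Under Condition~A, all three of them follow from \eqref{eq:conv}.
\end{thm}

It turns out to be easier to prove a little more.

\begin{thm}\label{th:main}
Both conclusions of Theorem~\textup{\ref{th:pruss}} hold if, instead of
\eqref{eq:old1} and \eqref{eq:old2}, we assume only that
\begin{equation}\label{eq:new}
  a_n^p\sum_{k=n}^\oo\frac{k\tau_k}{a_k^p}\le C\sum_{k=1}^{n-1}k\tau_k,
  \qquad n\ge N,
\end{equation}
for some constants $p\ge2$, $C>0$ and $N\ge2$.
\end{thm}

Since $k^\theta/n^{\theta-1}\ge k$ for $k\ge n$, condition \eqref{eq:old1}
implies \eqref{eq:new} with $p=3\theta$. {\em Thus Theorem~\textup{\ref{th:main}}
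contains Theorem~\textup{\ref{th:pruss}}}, and \eqref{eq:old2} is not needed.
We prove Theorem~\ref{th:main} in Section~\ref{sec:proofs}.

The only earlier proof of Theorem~\ref{th:pruss} known to us is that of
\cite{Pruss}, whose method is retained in the revised version~\cite{Pruss2}. It
passes to symmetric variables by means of comparison inequalities from
\cite{MS} and \cite{PrussComp}, takes the necessity of (ii) from
\cite{PrussKlesov}, and applies Nagaev's non-uniform bound in the central limit
theorem~\cite{Nagaev}. The resulting error is a truncated third moment, of
which only the $\theta$th power is shown to be summable against $\tau_n$. For
$\theta>1$ this calls for a summation lemma in the manner of
Klesov~\cite{Klesov} and for the Hoffmann-J\o rgensen inequality~\cite{HJ}.

We use $\theta$ to raise the order of the moment instead. The truncated moment
of order $p=3\theta$ is summable by one change in the order of summation, so
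the case $\theta>1$ needs no separate treatment. This same moment controls the
moment generating function over a range wide enough to give both an upper and a
lower tail bound. The mean cancels in the key step of the lower bound, which
makes symmetrization unnecessary.

\begin{rmrk}
The individual devices are classical. The upper bound in
Lemma~\ref{lem:bounded} is a form of the Fuk-Nagaev inequality~\cite{FN}, a
standard tool for complete convergence. The lower bound is a crude relative of
Kolmogorov's converse exponential inequality~\cite{Kolm}. We obtain it by the
Paley-Zygmund argument, which Hitczenko and Montgomery-Smith~\cite{HMS}, among
others, have used to get two-sided tail estimates for symmetric summands.
Lemma~\ref{lem:large} is an inequality of a familiar kind, usually derived from
symmetrization and L\'evy's inequality; the idea of isolating one large summand
goes back to Erd\H os~\cite{Erdos}. Lemma~\ref{lem:sum} is essentially the
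calculation in \cite[Lemma~3]{Pruss}. All three lemmas are proved in full below.
\end{rmrk}

\section{Corollaries and applications}
Condition \eqref{eq:new} follows from two doubling conditions, with no appeal
to regular variation. Nothing in this section is used in the proof of
Theorem~\ref{th:main}.

\begin{cor}\label{cor:doubling}
Write $w_n=\sum_{k<n}k\tau_k$. If there are constants $\lambda,D>1$ such that
$a_{2n}\ge\lambda a_n$ and $w_{2n}\le Dw_n$ for all large $n$, then both
conclusions of Theorem~\textup{\ref{th:pruss}} hold.
\end{cor}

\begin{proof}
Take $p\ge2$ with $\lambda^p\ge2D$. For large $n$, splitting the sum into the
blocks $2^jn\le k<2^{j+1}n$ gives
\[
  a_n^p\sum_{k=n}^\oo\frac{k\tau_k}{a_k^p}
  \le\sum_{j=0}^\oo\lambda^{-jp}w_{2^{j+1}n}
  \le\sum_{j=0}^\oo(2D)^{-j}D^{j+1}w_n=2Dw_n.
\]
So \eqref{eq:new} holds and Theorem~\ref{th:main} applies.
\end{proof}

\begin{ex}
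Corollary~\ref{cor:doubling} covers $\tau_n=n^\beta$ and $a_n=n^\alpha$ for all
real $\beta$ and all $\alpha>0$. For $\beta=-1$ and $\alpha\le\frac13$ the
series in \eqref{eq:old1} diverges for every $\theta$, so \eqref{eq:new} is
strictly weaker than \eqref{eq:old1}. The Corollary also covers the case of
Sp\u ataru's question, which motivated \cite{Pruss}: $\tau_n=1/n$ and
$a_n=(n\log n)^{1/2}$ for $n\ge2$. There the series in (iii) becomes
$\sum_{n\ge2}n^{-1-\e^2/T_{\e,n}}$.
\end{ex}

\section{Proofs and auxiliary results}\label{sec:proofs}
Let $Z\ge0$ satisfy $0<E[Z^2]<\oo$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
  P(B)\ge\frac{(E[Z])^2}{4E[Z^2]}
  \quad\text{for any event $B$ with }E[Z1_B]\ge\tfrac12E[Z].
\end{equation}
One such event is $B=\{Z\ge\frac12E[Z]\}$. From now on $p\ge2$ is fixed and
$r=p+1$.

\begin{lem}\label{lem:bounded}
Let $Y,Y_1,\dots,Y_n$ be independent and identically distributed with
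$|Y|\le1$, and put
\[
  W=Y_1+\dots+Y_n,\quad m=nE[Y],\quad v=nE[Y^2],\quad L=nE[|Y|^p].
\]
Then, with a constant $C_p$ depending only on $p$,
\begin{gather}
  P(|W-m|\ge r+1)\le2e\,(e^{-1/v}+L),\label{eq:upper}\\
  e^{-1/v}\le C_p\bigl[P\bigl(|W|\ge\tfrac1{32r}\bigr)+L\bigr].\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
We may suppose that $v>0$, so that $L>0$, and, by changing signs, that $m\ge0$.
For real $u$,
\[
  |e^u-1-u-\tfrac12u^2|\le\sum_{j\ge3}\frac{|u|^j}{j!}
  \le\tfrac14u^2+|u|^pe^{|u|},
\]
because the series is at most $(e-\frac52)u^2$ when $|u|\le1$ and is always at
most $e^{|u|}$. Put $u=tY$, note that $|tY|^pe^{|tY|}\le e^{r|t|}|Y|^p$, and
take expectations. For every real $t$ with $e^{r|t|}L\le1$ we get
\begin{equation}\label{eq:mgf}
  \begin{aligned}
  E[e^{tY}]&\ge1+(tm+\tfrac14t^2v-1)/n,\\
  E[e^{tW}]&\le\bigl(1+(tm+t^2v+1)/n\bigr)^n\le e^{tm+t^2v+1}.
  \end{aligned}
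\end{equation}

To prove \eqref{eq:upper} we may assume $L<1$. Let
$t=\min(1/v,\,r^{-1}\log(1/L))$. Then \eqref{eq:mgf} holds at $\pm t$, and
$t^2v\le t$. Markov's inequality gives
\[
  P(|W-m|\ge r+1)\le2e^{-(r+1)t+t+1}=2e\max(e^{-r/v},L),
\]
and \eqref{eq:upper} follows.

For \eqref{eq:lower}, put $v_0=1/(64r^2)$. We first show that
\begin{equation}\label{eq:small}
  e^{-1/v}\le4e\,P\bigl(|W|\ge\tfrac1{32r}\bigr)+L\qquad\text{if }v\le v_0.
\end{equation}
Here we may assume $L\le e^{-1/v}$. Let $t=1/(2rv)$. Then $t\ge32r$ and
$e^{2rt}L\le1$, so \eqref{eq:mgf} holds at $t$ and at $2t$. The number
$x=\frac14t^2v-1=t/(8r)-1$ satisfies
\[
  1+\frac t{16r}\le x\le n,
\]
the second inequality because $t^2v\le nE[1+|tY|^p]=n+t^pL\le n+1$. As $m\ge0$
and $1+y\ge2^y$ on $[0,1]$, the first line of \eqref{eq:mgf} yields
\[
  E[e^{tW}]\ge(1+x/n)^n\ge2^x\ge2e^{t/(32r)}.
\]
Hence $W\ge1/(32r)$ on the event $\{e^{tW}\ge\frac12E[e^{tW}]\}$. Now apply
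\eqref{eq:CS} to $Z=e^{tW}$, using Jensen's inequality $E[Z]\ge e^{tm}$ in the
numerator and \eqref{eq:mgf} at $2t$ in the denominator:
\[
  P\bigl(W\ge\tfrac1{32r}\bigr)\ge\frac{e^{2tm}}{4e^{2tm+4t^2v+1}}
  =\frac{e^{-1/(r^2v)}}{4e}\ge\frac{e^{-1/v}}{4e}.
\]
This proves \eqref{eq:small}. If $v>v_0$, multiply all the variables by
$(v_0/v)^{1/2}$. This turns $v$ into $v_0$ and increases neither $|W|$ nor $L$,
so the right side of \eqref{eq:small} for the original variables is at least
$e^{-1/v_0}$. Thus \eqref{eq:lower} always holds with $C_p=4e^{1+1/v_0}$.
\end{proof}

\begin{lem}\label{lem:large}
If $x>0$ and $P(|X_1|\ge x)\le\frac14$, then
\[
  \min\bigl(1,nP(|X_1|\ge3x)\bigr)\le8P(|S_n|\ge x).
\]
\end{lem}

\begin{proof}
Let $B=\{|S_n|\ge x\}$, let $Z$ count the $k\le n$ with $|X_k|\ge3x$, and let
$q=E[Z]=nP(|X_1|\ge3x)$. We may assume $q>0$ and $P(B)\le\frac14$. For $k\le n$,
\[
  P(|S_n-X_k|<2x)\ge1-P(B)-P(|X_k|\ge x)\ge\tfrac12.
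\]
The events $\{|S_n-X_k|<2x\}$ and $\{|X_k|\ge3x\}$ are independent, and their
intersection lies in $B$. Summing over $k$ gives $E[Z1_B]\ge q/2$. Since
$E[Z^2]\le q+q^2$, it follows from \eqref{eq:CS} that
$P(B)\ge q/(4+4q)\ge\frac18\min(1,q)$.
\end{proof}

\begin{lem}\label{lem:sum}
Assume \eqref{eq:new} and \textup{(ii)}. Fix $\e>0$, and put $b_n=\e a_n$ and
$L_n=nb_n^{-p}E[|X_1|^p\,1_{\{|X_1|<b_n\}}]$. Then $\sum_n\tau_nL_n<\oo$.
\end{lem}

\begin{proof}
Let $J$ be the least $n\ge N$ with $|X_1|<b_n$; it exists because $b_n\to\oo$.
For $n\ge N$, the inequalities $|X_1|<b_n$ and $J\le n$ are equivalent. So, by
Tonelli's theorem and \eqref{eq:new},
\[
\begin{split}
  \sum_{n\ge N}\tau_nL_n
  &\le E\Bigl[a_J^p\sum_{n\ge J}\frac{n\tau_n}{a_n^p}\Bigr]
  \le C\,E\Bigl[\,\sum_{k<J}k\tau_k\Bigr]\\
  &=C\sum_{k<N}k\tau_k+C\sum_{k\ge N}k\tau_kP(|X_1|\ge b_k)<\oo.\qedhere
\end{split}
\]
\end{proof}

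\begin{proof}[Proof of Theorem~\textup{\ref{th:main}}]
Given $\e>0$, put $b_n=\e a_n$ and $q_n=nP(|X_1|\ge b_n)$. For each $n$ we use
Lemma~\ref{lem:bounded} with $Y_k=b_n^{-1}X_k1_{\{|X_k|<b_n\}}$, $k\le n$, and
denote the corresponding quantities by $W_n$, $m_n$, $v_n$ and $L_n$. Then
$L_n$ is as in Lemma~\ref{lem:sum}, $\tau_ne^{-1/v_n}$ is exactly the $n$th
term in (iii), and $P(S_n\ne b_nW_n)\le q_n$.

Suppose that (i), (ii) and (iii) hold. By \eqref{eq:upper},
\[
  P\bigl(|S_n-b_nm_n|\ge(r+1)b_n\bigr)\le\rho_n,
  \quad\text{where }\rho_n=q_n+2e\,(e^{-1/v_n}+L_n),
\]
and $\sum_n\tau_n\rho_n<\oo$ by (ii), (iii) and Lemma~\ref{lem:sum}. If
$\rho_n<\frac12$, then the median $\mu_n$ lies within $(r+1)b_n$ of $b_nm_n$.
If also $|\mu_n|\le b_n$, then $|m_n|\le r+2$, and so
$P(|S_n|\ge(2r+3)b_n)\le\rho_n$. Therefore, for every $n$,
\[
  P\bigl(|S_n|\ge(2r+3)\e a_n\bigr)\le2\rho_n+1_{\{|\mu_n|>\e a_n\}},
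\]
the right side being at least $1$ in the remaining cases. Multiply by $\tau_n$,
sum, and use (i). Since $\e$ is arbitrary, \eqref{eq:conv} follows.

Now suppose that \eqref{eq:conv} and Condition~A hold, and choose any medians
$\mu_n$. Since $1_{\{|\mu_n|>\e a_n\}}\le2P(|S_n|\ge\e a_n)$, we have (i). For
all large $n$, Lemma~\ref{lem:large} applies with $x=b_n/3$ and gives
$\min(1,q_n)\le8P(|S_n|\ge\e a_n/3)$. Thus $\sum_n\tau_n\min(1,q_n)<\oo$, and
Condition~A with $c_n=P(|X_1|\ge b_n)$ gives (ii). Finally, by \eqref{eq:lower},
\[
  e^{-1/v_n}\le C_p\Bigl[P\Bigl(|S_n|\ge\frac{\e a_n}{32r}\Bigr)+q_n+L_n\Bigr].
\]
The three terms on the right are summable against $\tau_n$ by \eqref{eq:conv},
(ii) and Lemma~\ref{lem:sum}, respectively. This is (iii).
\end{proof}

\end{document}
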